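\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=32mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\wt}{\widetilde}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Unknotting number need not be realised on a minimal genus diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boden and Rushworth showed that the crossing, bridge, and ascending numbers of a virtual link are realised on minimal genus diagrams, and asked whether the same holds for the unknotting number. We prove that it does not. We construct virtual knots of fixed supporting genus for which one additional handle saves arbitrarily many crossing changes, and indeed a definite proportion of them. The same phenomenon occurs for the total splitting number of virtual links. The obstruction comes from parity projection along a sequence of destabilizations.
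\end{abstract}

\maketitle

\section{Introduction}\label{Sec:intro}

We prove that a virtual knot can be easier to untie on a surface larger than the one needed to support it. This gives a negative answer to the question advertised by Boden and Rushworth in \cite{BR}.

Virtual links \cite{Kauffman} are links in thickened surfaces, taken up to homeomorphism and (de)stabilization \cite{CKS,KK}. The \emph{genus} of a diagram is that of its Carter surface. The least genus of a diagram of a link is its \emph{supporting genus}, and a diagram attaining it is \emph{minimal genus}. Extending work of Manturov on knots \cite{Manturov}, Boden and Rushworth showed that every diagram has a minimal genus subdiagram representing the same link. They deduced that the crossing, bridge, and ascending numbers are realised on minimal genus diagrams, and asked whether this is true of the unknotting, unlinking, and splitting numbers.

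Let $u(K)$ be the least number of crossing changes that turn some diagram of the virtual knot $K$ into a diagram of the unknot. Define $u_{\min}(K)$ in the same way, using only minimal genus diagrams.

\begin{theorem}\label{Thm:main}
There exist $\delta>0$, integers $m_k\to\infty$, and virtual knots $K_k$ of supporting genus $12$ such that $K_k$ has a diagram of genus $13$ that is unknotted by $m_k$ crossing changes, while
\[
(1+\delta)\,m_k\le u_{\min}(K_k)<\infty .
\]
\end{theorem}

\begin{corollary}
The unknotting and unlinking numbers need not be realised on minimal genus diagrams. The difference $u_{\min}-u$ is unbounded, even among knots of a fixed supporting genus.
\end{corollary}

Following \cite{Lackenby}, the \emph{total splitting number} of a link is the least number of crossing changes, self-crossings allowed, that produce a split union of knots.

\begin{theorem}\label{Thm:split}
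There are virtual links of supporting genus $12$ for which the number of crossing changes needed to totally split a minimal genus diagram exceeds the total splitting number by an arbitrarily large amount.
\end{theorem}

Bleiler \cite{Bleiler} and Nakanishi \cite{Nakanishi} showed that the unknotting number need not be realised on a minimal \emph{crossing} diagram. A knot has finitely many such diagrams, whereas Theorem~\ref{Thm:main} concerns all diagrams on the minimal surface. Its proof requires a lower bound for $u_{\min}$ that is false for $u$.

The idea is as follows. Our knots contain a clasp between two thick cables, which any unknotting must remove. A crossing change imposes a relation on the group of the complement, and other parts of the knot can be simplified using this relation at little cost. We provide many such parts, each needing a differently conjugated copy of the relation. If the crossing changes are made along a path $\eta$, the $i$th part is left wound around a loop $\ell_i(\eta)$. When $\eta$ may run over a new handle, all of these loops can be killed by later destabilizations. On the minimal surface no choice of $\eta$ has this property.

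We use several established ideas. Parity projection is due to Manturov \cite{Manturov}; for its description by subgroups and covering spaces see \cite{Nikonov} and \cite[Section 2.2]{BR}. The relation imposed by a crossing change is that of Casson's finger move \cite{Casson}. The nilpotent quotients and the representation below are variants of Milnor's link group and its expansion \cite{Milnor}. Link-homotopy methods are used to count crossing changes beyond those forced by linking numbers in \cite{DOP,BDMOV}.

Section~\ref{Sec:towers} sets up the projections, Section~\ref{Sec:knots} constructs and unties the knots, and Section~\ref{Sec:apps} contains the lower bounds.

\subsubsection*{Conventions}
Surfaces are oriented, $I=[0,1]$, and $[x,y]=xyx^{-1}y^{-1}$. Base points and loops in a surface $S$ are regarded as lying in $S\times\{1\}$. For a link $T\subset S\times I$, with $S$ not necessarily compact, put
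\[
\pi(T)=\pi_1(S\times I\setminus T)/\nc{\pi_1(S\times\{1\})}.
\]
This is the group of the virtual link $T$, and has a Wirtinger presentation \cite{KK}.

We use Kuperberg's Theorem \cite[Theorem 1]{Kuperberg}: up to homeomorphism, a virtual link has a unique representative that admits no destabilization. We call this representative \emph{irreducible}.

\section{Parity projection along a tower}\label{Sec:towers}

We record two facts about crossing changes in Section~\ref{Sec:cc}, and associate covering spaces to sequences of destabilizations in Section~\ref{Sec:tow}. In Section~\ref{Sec:surf} we describe the surface that will support our knots.

\subsection{Crossing changes}\label{Sec:cc}
A \emph{crossing arc} for $T\subset S\times I$ is an embedded arc meeting $T$ exactly in its endpoints. A ball neighbourhood of the arc meets $T$ in two strands, separated by a disc transverse to the arc. The boundary of this disc is the \emph{equator}. A crossing change along the arc replaces the two strands by a clasp, which may have either sign. The \emph{relator} of the arc is the commutator of the meridians at its ends, joined along it. Any commutator of two meridians is the relator of some arc.

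\begin{lemma}\label{Lem:cc}
Fix crossing changes along disjoint crossing arcs for $T$, and let
$\Pi=\pi_1(S\times I\setminus T)/\nc{\text{relators}}$.
\begin{enumerate}
\item Let $T'$ be the result of all the changes. In the complement of $T'$ each equator is a commutator of meridians of the strands involved, and
\[
\Pi\cong\pi_1(S\times I\setminus T')/\nc{\text{equators}}.
\]
This isomorphism preserves meridians, and the class of every loop that misses the balls.
\item Let $T'$ and $T''$ be the results of two complementary subsets of the changes. Suppose that based loops in their complements have the same image in $\Pi$. Then a single loop missing the balls is homotopic to each of them in the respective complement.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the complement of $T$ and the balls. Up to homotopy, filling in a ball in either of its two states attaches a disc to $E$, along the curve that separates the two strands. The curve for either state is a commutator of meridians in the other. Thus $\Pi$ is obtained from $\pi_1(E)$ by killing both curves for every ball, which gives (1).

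In (2) the two groups are $\pi_1(E)/Q'$ and $\pi_1(E)/Q''$, where $\Pi=\pi_1(E)/Q'Q''$. Lift the loops to $x',x''\in\pi_1(E)$, and write $x''=x'q'q''$ with $q'\in Q'$ and $q''\in Q''$. Then $x'q'$ is the required loop.
\end{proof}

\begin{lemma}\label{Lem:back}
Suppose that $T\subset S\times I$ is transformed into $T'$ by isotopies, destabilizations, and $m$ crossing changes. Then $T$ has a diagram on $S$ in which changing $m$ crossings yields a diagram of the virtual link $T'$.
\end{lemma}

\begin{proof}
Carry the crossing arcs, with their balls, backwards through the sequence. By general position they can be kept off the balls of earlier crossing changes and off the thickened capping discs of each destabilization. We obtain $m$ disjoint crossing arcs in $S\times I$, and an isotopy makes them short and vertical.
\end{proof}

\subsection{Towers}\label{Sec:tow}
Let $\Sigma$ be a closed based surface with fundamental group $G$ and universal cover $\wt\Sigma$.

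\begin{definition}
A \emph{tower} is a sequence of closed based surfaces $\Sigma=S_0,S_1,\dots,S_r$ of the following kind. The surface $S_l$ is cut along an essential simple closed curve $\sigma_l$, and the component $Y_l$ containing the base point is capped with discs to form $S_{l+1}$.

Put $H_0=G$ and $\phi_0=\mathrm{id}$. Inductively, let $H_{l+1}=\phi_l^{-1}(\pi_1Y_l)$, and let $\phi_{l+1}$ be the composite $H_{l+1}\to\pi_1Y_l\to\pi_1S_{l+1}$. Write $N_l=\ker\phi_l$.
\end{definition}

Thus $N_0\subset\dots\subset N_r\subset H_r\subset\dots\subset H_0$, and each $\phi_l$ preserves algebraic intersection numbers. Through $\phi_l$, the group $H_l$ acts on the tree dual to the lifts of $\sigma_l$, and $H_{l+1}$ is the stabiliser of a vertex $v_l$.

Say that a connected based subsurface $Q\subset\Sigma$ \emph{survives to stage $l$} if $\pi_1Q\subset H_l$ and $\phi_l|_{\pi_1Q}$ is induced, up to conjugation, by an embedding of $Q$ in $S_l$. We need three standard facts.
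\begin{enumerate}
\item[(F1)] If $y\in H_l$ and $y^n\in H_{l+1}$ for some $n\ne0$, then $y\in H_{l+1}$.
\item[(F2)] If $S_l$ has genus at least two, a non-trivial element of $\pi_1S_l$ fixes at most two vertices. If it fixes two, it is conjugate to a power of $\sigma_l$.
\item[(F3)] Suppose that $Q$ survives to stage $l$ and that $\phi_l(\pi_1Q)$ is a non-abelian subgroup of $\pi_1Y_l$. Then the embedding can be isotoped into $Y_l$, and $Q$ thereby survives to stage $l+1$.
\end{enumerate}
On a torus (F1) is clear. Otherwise all three follow on making $\sigma_l$ geodesic in a hyperbolic metric. For (F3), add to $Q$ the discs bounded by its boundary circles and compare convex cores.

Now let $L\subset\Sigma\times I$ be a link with null-homotopic components, and let $N\subset G$ be a subgroup. Finitely many lifts of components to $\wt\Sigma\times I$, lying in distinct $N$-orbits, project to a link in $(\wt\Sigma/N)\times I$. For a single lift this is parity projection: the crossings whose loops lie outside $N$ become virtual. We shall use many lifts of the same component.

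Fix a lift $\wt K$ of one component of $L$. Given a tower, let $\wt Y_0\subset\wt\Sigma$ be the lift of $Y_0$ stabilised by $H_1$. The tower is \emph{adapted} to $(L,\wt K)$ if it has length zero, or if
\begin{itemize}
\item $L$ has been isotoped off $\sigma_0\times I$ so that $\wt K$ lies over $\wt Y_0$, and
\item $S_1,\dots,S_r$ is adapted to the part of $L$ in $Y_0\times I\subset S_1\times I$, with the lift induced by $\wt K$.
\end{itemize}
Any sequence of destabilizations along essential curves gives an adapted tower, after isotopies of the surfaces that put the base points in the right places.

A lift of a component of $L$ \emph{accompanies $\wt K$ to stage $l$} if it lies over $\wt Y_0$, its induced lift lies over $\wt Y_1$, and so on up to $\wt Y_{l-1}$. The lifts of a given component that do so form at most one $H_l$-orbit. In particular, $\gamma\wt K$ does so exactly when $\gamma\in H_l$.

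\begin{lemma}\label{Lem:sep}
Take an adapted tower and $j<r$. Let $T\subset(\wt\Sigma/N_j)\times I$ be formed by lifts that do not accompany $\wt K$ to stage $j+1$. Then the image of $\wt K$ is trivial in $\pi(T)$.
\end{lemma}

\begin{proof}
The components of $T$ outside $(\wt Y_0/N_j)\times I$ have no crossings with anything inside it, so they may be discarded. If $j=0$ nothing is left. If $j>0$ then $N_1\subset N_j$, so $\wt Y_0/N_j$ embeds in the cover of $S_1$ associated to $\phi_1(N_j)$. This embedding does not change the virtual link, and we conclude by induction using the tower $S_1,\dots,S_r$.
\end{proof}

\subsection{A surface of genus twelve}\label{Sec:surf}
Let $D$ be a disc with twelve holes, with base point $*$ on the outer boundary. Assume that $D$ is symmetric under reflection in a diameter through $*$, with holes $\partial_1,\dots,\partial_6$ on one side. Glue a six-holed sphere $F$ to these holes, and its mirror image $\bar F$ to the others. The result, $\Sigma_0$, has genus ten and one boundary circle. A bar will always denote the mirror image in $\Sigma_0$.

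Choose a small disc $O\subset F$ and arcs $\zeta_1,\dots,\zeta_6$ from $*$ to $\partial O$. They are to be disjoint except at $*$ and to lie on one side of the mirror, with $\zeta_a$ entering $F$ once, through $\partial_a$. Define two loops:
\begin{itemize}
\item $f_a$ follows $\zeta_a$ to $\partial_a$, goes around $\partial_a$, and returns;
\item $s_a$ follows $\zeta_a$, then an arc of $\partial O$, and returns along $\zeta_1$. We take $s_1=1$.
\end{itemize}
The $f_a,\bar f_a$ generate $\pi_1D$. Together with the $s_a,\bar s_a$ they generate $G_0=\pi_1\Sigma_0$.

Let $Z$ be a surface of genus two with one boundary circle, and from now on let $\Sigma=\Sigma_0\cup Z$. Put $\cI=\{1,\dots,6\}\times\{0,\dots,305\}$. For $i=(a,n)\in\cI$ and $\eta\in G$ define
\[
\alpha_i=f_a^{\,n}s_a,\qquad \ell_i(\eta)=\alpha_i\,\eta\,\bar\alpha_i^{-1}.
\]
Write $o=(1,0)$, so that $\alpha_o=1$. The following proposition is the step in our lower bound that fails once a handle is added.

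\begin{proposition}\label{Prop:loops}
For any tower $S_0,\dots,S_r$ on $\Sigma$ and any five elements of $G$, there is an $i\in\cI$ such that $\ell_i(\eta)\notin N_r$ for each of the five elements $\eta$.
\end{proposition}

\begin{proof}
Suppose not, and assign to each $i$ one of the five elements with $\ell_i(\eta)\in N_r$. Fix $a$, and divide $\{0,\dots,305\}$ into $51$ blocks of six consecutive integers. Each block contains two integers that are assigned the same $\eta$ and differ by some $d\in\{1,\dots,5\}$. Three blocks give the same pair $(\eta_a,d_a)$. Hence
\begin{equation}\label{Eq:three}
\ell_{(a,n)}(\eta_a),\ \ell_{(a,n+d_a)}(\eta_a)\in N_r\quad\text{for three values of }n.
\end{equation}
There are $b\neq b'$ with $\eta_b=\eta_{b'}$, so $N_r$ contains an element $\xi=\ell_{(b,n)}(\eta_b)\,\ell_{(b',n')}(\eta_b)^{-1}$. Modulo $H_1(D)$ its homology class is $(s_b-s_{b'})-(\bar s_b-\bar s_{b'})$. Thus $\xi$ has intersection number $\pm1$ with both $f_b$ and $\bar f_b$.

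We claim that $D$ survives to every stage $l$, and that each component of $S_l\setminus D$ adjacent to some $\partial_a$ is planar with boundary in $\partial_1\cup\dots\cup\partial_6$, and likewise for the $\bar\partial_a$. The claim gives a contradiction at stage $r$, where $\phi_r(\xi)=1$ has non-zero intersection number with $\phi_r(f_b)$.

Assume the claim at a stage $l<r$. If $\phi_l(f_a)\ne1$, the planar component adjacent to $\partial_a$ has a second boundary circle. Some loop in $S_l$ therefore meets $\partial_a$ once and misses every barred hole. In particular
\begin{equation}\label{Eq:hom}
\phi_l(f_a)\neq1\quad\Longrightarrow\quad \phi_l(f_a)\text{ and }\phi_l(\bar f_a)\text{ are not homologous.}
\end{equation}
The same construction applies to the barred holes. Since $\xi\in H_l$, both $\partial_b$ and $\bar\partial_b$ are essential in $S_l$, and so they are disjoint and homologically independent. It follows that $S_l$ has genus at least two and that $\phi_l(\pi_1D)$ is non-abelian.

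Fix $a$, and abbreviate $f=f_a$, $d=d_a$, and $\ell_n=\ell_{(a,n)}(\eta_a)$. Every $\ell_n$ lies in $H_l$, since one of them does and $f,\bar f\in H_l$. We have
\[
\ell_{n+d}\,\ell_n^{-1}=f^nyf^{-n},\qquad\text{where } y=f^d\,\ell_0\,\bar f^{-d}\,\ell_0^{-1}.
\]
By \eqref{Eq:three}, $y$ fixes $f^{-n}v_l$ for three values of $n$. If $f\notin H_{l+1}$ these vertices are distinct by (F1), so $\phi_l(y)=1$ by (F2). This contradicts \eqref{Eq:hom}. Hence $f\in H_{l+1}$.

The identity $\ell_{n+d}=f^d\ell_n\bar f^{-d}$, with \eqref{Eq:three} and (F1), now gives $\bar f\in H_{l+1}$. Thus $\pi_1D\subset H_{l+1}$, and by (F3) we may take $\sigma_l$ to lie in a component of $S_l\setminus D$. Cutting and capping there preserves the claim.
\end{proof}

The role of $Z$ is to let the lifts of one knot imitate the components of a link. Take a closed geodesic in a closed hyperbolic surface of genus two that fills the surface and is non-zero in homology. Identify $Z$ with the complement of a disc missing the geodesic, and let $g\in\pi_1Z$ represent it. Then $g$ fills both $Z$ and the closed surface. Let $\psi\colon G\to\mathbb Q$ be intersection with a class in $H_1(Z;\mathbb Q)$, chosen so that $\psi(g)=1$. Note that $\psi(G_0)=0$.

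\begin{lemma}\label{Lem:fill}
If $g\in H_l$ then $Z$ survives to stage $l$. In particular $S_l$ is not a sphere, and $\psi(N_l)=0$.
\end{lemma}

\begin{proof}
Suppose that $Z$ survives to stage $l$ and that $g\in H_{l+1}$, so that $\phi_l(g)$ can be homotoped off $\sigma_l$. As $g$ fills the closed surface, $\partial Z$ does not bound a disc in $S_l$. As $g$ fills $Z$, the curve $\sigma_l$ can be isotoped off $Z$, and so $\pi_1Z$ fixes a vertex. By (F2) the only vertex fixed by $g$ is $v_l$. Hence $\pi_1Z\subset H_{l+1}$, and (F3) applies. The assertion about $\psi$ holds because $\phi_l$ preserves intersection numbers.
\end{proof}

\section{A family of virtual knots}\label{Sec:knots}

We first give a set of relators that makes many commutators equal without making them trivial. We then realise these relators by clasps.

\subsection{Transporting a commutator}
Take letters $P_i,Q_i$ for $i\in\cI$, forming a set $\cX$, and one further letter $z$. Let $y_i=[x_1,[x_2,\dots,[x_n,z]\dots]]$, where $x_1,\dots,x_n$ lists $\cX\setminus\{P_i,Q_i\}$. Consider the relators
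\begin{enumerate}
\item[(R1)] $[x,x']$, one for each unordered pair of letters of $\cX$ with different indices;
\item[(R2)] $[P_i,\,y_iQ_iy_i^{-1}]$ for $i\in\cI$;
\item[(R3)] $[z,\,wzw^{-1}]$ for $w$ in a set $\cW$ of words.
\end{enumerate}

\begin{lemma}\label{Lem:transport}
There is a finite set $\cW$ for which these relators imply $[P_i,Q_i]=[P_o,Q_o]$ for all $i$.
\end{lemma}

\begin{proof}
First let $\cW$ consist of all words. The normal closure of $z$ is then abelian, and so is the quotient by it. Write the normal closure additively, as a module over the quotient, so that $[x,w]=(x-1)w$ for $w$ in the module. Since $y_iQ_iy_i^{-1}=\bigl((1-Q_i)y_i\bigr)\,Q_i$, the relator (R2) gives
\[
[P_i,Q_i]=(P_i-1)(Q_i-1)y_i=\prod_{x\in\cX}(x-1)\,z .
\]
This is independent of $i$. Only finitely many relators are needed to derive the finitely many equalities.
\end{proof}

Fix such a $\cW$, and take a second, barred copy of the letters and relators.

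\begin{lemma}\label{Lem:rep}
The free group on all of these letters has a representation $\rho$ that kills all of the relators, such that the normal closure of each letter maps to an elementary abelian $2$-group, and
\[
\rho\bigl([[P_i,Q_i],[\bar P_i,\bar Q_i]]\bigr)\neq1\quad\text{for all }i.
\]
\end{lemma}

\begin{proof}
Take a vector space over $\mathbb F_2$ with basis $w_0,w_1,w_2$, together with $b_i,\bar b_i$ for $i\in\cI$ and $b_A,\bar b_A$ for proper subsets $A\subset\cX$. Put $b_\cX=w_2$ and $\bar b_\cX=w_1$. To each unbarred letter associate an operator, denoted by a hat:
\[
\hat z\,w_1=b_\emptyset,\qquad \hat x\,b_A=b_{A\cup\{x\}}\ \ (x\in\cX\setminus A),\qquad \hat Q_iw_1=b_i,\qquad \hat P_ib_i=w_2 .
\]
All other values on basis vectors are zero. Treat the barred letters in the same way, with $w_0,w_1,\bar b$ in place of $w_1,w_2,b$. Set $\rho(x)=1+\hat x$ for every letter $x$.

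A product of these operators with a repeated factor is zero. This gives the assertion about normal closures, and hence (R3). It also gives $[1+X,1+X']=1+XX'+X'X$ whenever each of $X,X'$ lies in the ideal generated by a single operator.

Operators of $\cX$ with different indices commute, which gives (R1). The operator $U=\hat P_i\hat Q_i+\hat Q_i\hat P_i$ sends $w_1$ to $w_2$ and kills the other basis vectors. We have $\rho(y_i)=1+Y$, where $Y$ sends $w_1$ to $b_{\cX\setminus\{P_i,Q_i\}}$ and kills the other basis vectors. Thus $\rho(y_iQ_iy_i^{-1})=1+\hat Q_i+\hat Q_iY$, and (R2) maps to
\[
1+U+\hat P_i\hat Q_iY=1+U+U=1 .
\]
The barred relators are treated identically. Finally, the displayed commutator maps to $1+U\bar U+\bar UU$, which sends $w_0$ to $w_0+w_2$.
\end{proof}

\subsection{The construction}\label{Sec:con}
By a \emph{tangle} we mean an oriented link in $\Sigma_0\times I$, each component of which meets the boundary in one short segment near $\{*\}\times I$ (a bottom tangle in the sense of \cite{Habiro}). Isotopies and homotopies fix the segments, so each component is a based loop in the complement of the others. A tangle is \emph{trivial} if its components bound disjoint discs. For a null-homotopic component $c$ and $\gamma\in G$, let $\gamma\cdot c$ be the lift whose segment lies at the $\gamma$-translate of the base point. We call $\gamma$ its \emph{position}.

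The following steps are carried out away from the interiors of $O\times I$ and $\bar O\times I$, with $f_a$ and $s_a$ read as loops in the complement of these discs.

\subsubsection*{The clasps}
Let $T_1$ be a tangle in a small ball at $\{*\}\times I$, with components $p_i,q_i,z,\bar p_i,\bar q_i,\bar z$ for $i\in\cI$. It is trivial, except that $p_o,q_o$ run parallel, $\bar p_o,\bar q_o$ run parallel, and these two ribbons have one positive clasp. Let $\kappa$ be a short crossing arc between the ribbons along which the clasp can be undone.

We denote meridians by the same letters as components. For the two ribbons we take the meridians at the ends of $\kappa$, joined to the base point through the midpoint of $\kappa$. We make these choices away from the other components. If either ribbon is deleted, what remains is trivial, and its group is free on the remaining meridians.

In $\pi_1(\Sigma_0\times I\setminus T_1)$ put
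\[
P_i=\alpha_i^{-1}p_i\alpha_i,\qquad Q_i=\alpha_i^{-1}q_i\alpha_i,\qquad \bar P_i=\bar\alpha_i^{-1}\bar p_i\bar\alpha_i,\qquad \bar Q_i=\bar\alpha_i^{-1}\bar q_i\bar\alpha_i .
\]
Choose disjoint crossing arcs realising (R1)--(R3) and their barred copies. Let $T_0$ be obtained from $T_1$ by making a positive clasp along each of them.

\subsubsection*{Cords and probes}
The $\chi=4|\cI|+2$ components of $T_0$ will be called \emph{colours}. Fix an integer $h>\chi|\cI|$, and replace each colour by $h$ parallel copies, called \emph{cords}. Here and below we use the zero framing of $T_1$, carried through the crossing changes.

Let $\cE$ be the set of pairs of cords whose colours are distinct members of $\{p_i,q_i\}_{i\in\cI}$, or distinct members of $\{\bar p_i,\bar q_i\}_{i\in\cI}$. Each pair in $\cE$ has exactly one clasp. A pair consisting of a barred and an unbarred cord is called \emph{mixed}.

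For $i\in\cI$, the \emph{$i$-positions} of the cords are given by their colours:
\[
p_{i'},q_{i'}\colon\ \alpha_i\alpha_{i'}^{-1},\qquad z\colon\ \alpha_i,\qquad \bar p_{i'},\bar q_{i'}\colon\ \bar\alpha_i\bar\alpha_{i'}^{-1},\qquad \bar z\colon\ \bar\alpha_i .
\]
Each arc used to form $T_0$ has a lift with both ends in these positions. Its relator is still the word given in (R1)--(R3), now in the meridians of the lifts.

We add further components, called \emph{probes}. There are two kinds.
\begin{itemize}
\item For $i\in\cI$, the probe $\omega_i$ lies away from the cords and the crossing balls, and represents $[[p_i,q_i],[\bar p_i,\bar q_i]]$ in the complement of $T_1$.
\item For $i\in\cI$ and $e\in\cE$, the probe $\nu_{i,e}$ is a copy of the equator of the clasp of $e$, with a finger pulled out to the boundary. The finger is chosen so that $1\cdot\nu_{i,e}$ encircles the clasp between the lifts in their $i$-positions.
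\end{itemize}
The probes with index $i$ are given the $i$-position $1$. Call the tangle of cords and probes $L_0$. It is fixed once and for all, and its components are null-homotopic in $\Sigma_0\times I$.

\subsubsection*{The knot}
Let $k\ge M\ge1$. Constants implied by $O(\cdot)$ will be independent of $k$ and $M$. Form $L$ from $L_0$ by taking $k$ parallel copies of each cord, called \emph{strands}, and $M$ parallel copies of each probe. The framings of the probes are specified in the proof of Proposition~\ref{Prop:upper}.

For distinct strands $c,d$ let $\lambda(c,d)$ be the number of clasps between them, which is their linking number. It equals
\begin{itemize}
\item $1$ if their cords form a pair in $\cE$;
\item $1$ if one has colour $p_o$ or $q_o$ and the other has colour $\bar p_o$ or $\bar q_o$;
\item $2|\cW|$ if both have colour $z$, or both have colour $\bar z$;
\end{itemize}
and it is $0$ otherwise. Let $\Lambda$ be its sum over all unordered pairs, so that $k^2\le\Lambda=O(k^2)$.

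Assign distinct powers of two, $n_c$, to the components $c$ of $L$. A non-zero difference $n_c-n_d$ then determines the ordered pair $(c,d)$. Let $\Delta\subset Z\times I$ be an embedded disc, obtained by thickening a star. The star has one leg for each $c$, which runs from the centre to the segment of $c$ and represents $g^{n_c}$. Twist the legs so that orientations agree. Define
\[
K=K(k,M)\subset\Sigma\times I
\]
to be the union of $\partial\Delta$ and $L$ with the interiors of the segments removed.

This knot is null-homotopic. Let $\wt K$ be the lift whose star is centred at the base point. The lift of $K$ containing the arc $\gamma\cdot c$ is then $\gamma g^{-n_c}\wt K$.

\begin{lemma}\label{Lem:sub}
Let $N\subset\ker\psi$. Choose some components $c$ of $L$, and a position $\gamma_c\in G_0$ for each. In $(\wt\Sigma/N)\times I$, the link formed by the $\gamma_cg^{-n_c}\wt K$ is related by isotopy and self-crossing changes to the link formed by the $\gamma_c\cdot c$.
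\end{lemma}

\begin{proof}
The chosen lifts lie in distinct $N$-orbits, as $\psi$ distinguishes them. Moreover $\psi$ assigns a level to each component of the preimage of $\Sigma_0$ in $\wt\Sigma/N$. The arc of $\gamma_cg^{-n_c}\wt K$ that covers a component $d$ has level $n_d-n_c$. If $d\ne c$, no other arc of the link has this level. That arc is null-homotopic and alone in its component, so self-crossing changes and isotopy shrink it to its segment. What remains is the link formed by the $\gamma_c\cdot c$, with disjoint lifts of $\Delta$ attached. These can be shrunk away.
\end{proof}

\begin{proposition}\label{Prop:genus}
The knot $K\subset\Sigma\times I$ is irreducible. Hence it has supporting genus $12$, and each of its minimal genus diagrams is, up to homeomorphism, a diagram of $K\subset\Sigma\times I$.
\end{proposition}

\begin{proof}
Otherwise there is an adapted tower of length one, and $x\in H_1$ whenever $\wt K$ and $x\wt K$ have non-zero linking number. Apply Lemma~\ref{Lem:sub}, with $N$ trivial, to strands $c,d$ of colours $p_o,q_i$. We find that $g^{n_c}\alpha_i^{-1}g^{-n_d}\in H_1$.

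The case $i=o$ gives $g\in H_1$ by (F1), and so $\pi_1Z\subset H_1$ by Lemma~\ref{Lem:fill}. It follows that every $\alpha_i$ lies in $H_1$, and similarly every $\bar\alpha_i$. Thus $H_1=G$, which is impossible because $H_1$ is free. The second sentence follows from Kuperberg's Theorem.
\end{proof}

\subsection{Unknotting with one additional handle}

\begin{proposition}\label{Prop:upper}
The virtual knot $K$ has a diagram on a surface of genus $13$ that is unknotted by $\Lambda+O(k+M^2)$ crossing changes.
\end{proposition}

\begin{proof}
Stabilize $\Sigma_0$ by deleting the interiors of $O$ and $\bar O$ and gluing their boundaries by the reflection. The new surface contains the loops $t_a=\zeta_a\bar\zeta_a^{-1}$. Put $t=t_1$. Then $s_at\bar s_a^{-1}=t_a$, so that
\begin{equation}\label{Eq:t}
\ell_i(t)=f_a^{\,n}\,t_a\,\bar f_a^{-n}\qquad\text{for } i=(a,n).
\end{equation}
Let $C$ be a neighbourhood of $\partial\Sigma_0\cup t_1\cup\dots\cup t_6$ with $T_1\subset C\times I$. By symmetry the ends of the $t_a$ are nested at $*$, so $C$ is planar. Let $B=C\cup D$. Write $\widehat B$ and $\widehat C$ for the surfaces obtained by capping all boundary circles other than $\partial\Sigma_0$. The circles capped in $B$ represent $f_at_a\bar f_a^{-1}t_a^{-1}$, and $\widehat C$ is a disc.

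Inside $\widehat C\times I$, pull the midpoint of $\kappa$ towards the base point, and then sweep it just beneath the top surface until it runs once along $t$. This isotopy ends with a crossing arc $\kappa'\subset C\times I$. Let $T_2\subset C\times I$ be obtained from $T_1$ by the corresponding crossing change of ribbons along $\kappa'$. By construction $T_2$ is trivial in $\widehat C\times I$. The change consists of four ordinary crossing changes, with relators
\begin{equation}\label{Eq:mixed}
[x,\,tx't^{-1}],\qquad x\in\{p_o,q_o\},\quad x'\in\{\bar p_o,\bar q_o\}.
\end{equation}

We first untie $L_0$. Any homotopy of the probes in the complement of the cords can be realised by isotopies and finitely many crossing changes among the probes, and we use such homotopies freely.

Put $u_i=[p_i,q_i]$ and $\bar u_i=[\bar p_i,\bar q_i]$. Let $\Pi$ be the group of Lemma~\ref{Lem:cc} for $T_1$ in the stabilized surface, using the arcs that define $T_0$ and those that define $T_2$. By Lemma~\ref{Lem:transport}, in $\Pi$ we have $u_i=\alpha_iu_o\alpha_i^{-1}$ and $\bar u_i=\bar\alpha_i\bar u_o\bar\alpha_i^{-1}$. By \eqref{Eq:mixed}, $u_o$ commutes with $t\bar u_ot^{-1}$. Conjugating by $\alpha_i$, we see that $u_i$ commutes with $\ell_i(t)\bar u_i\ell_i(t)^{-1}$. Therefore $\omega_i$ is equal in $\Pi$ to
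\begin{equation}\label{Eq:word}
[u_i,\bar u_i]\;[u_i,\ \ell_i(t)\,\bar u_i\,\ell_i(t)^{-1}]^{-1}.
\end{equation}
By Lemma~\ref{Lem:cc}(2) we may homotope each $\omega_i$ off the crossing balls so that it represents \eqref{Eq:word} once $T_0$ has been changed into $T_2$. Make this change on the cords, using one crossing change for each of their clasps. Each $\nu_{i,e}$ is now null-homotopic in the complement of the cords, and we shrink it to its segment.

By \eqref{Eq:t} the loops $\ell_i(t)$ lie in $B$. We may therefore homotope the $\omega_i$ into $B\times I$ and destabilize to $\widehat B$. There $\ell_i(t)=t_a$, so we may homotope them into $C\times I$ and destabilize to $\widehat C$. Now $t_a=1$, so the words \eqref{Eq:word} are trivial, as is $T_2$. A last homotopy of the probes makes the whole tangle trivial.

Frame the probes so that their framings are zero at the end of this sequence. Taking parallel copies throughout, we turn $L$ into a trivial tangle, and hence $K$ into the boundary of a disc. Each crossing change among the probes becomes $M^2$ crossing changes. Those among the cords become $\Lambda$ crossing changes between distinct strands, together with $O(k)$ self-crossing changes of strands of colours $z$ and $\bar z$. Lemma~\ref{Lem:back} completes the proof.
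\end{proof}

\section{Lower bounds on the minimal surface}\label{Sec:apps}

We obtain Theorem~\ref{Thm:main} in Section~\ref{Sec:thm}, and adapt the argument to the total splitting number in Section~\ref{Sec:split}.

\subsection{Proof of Theorem~\ref{Thm:main}}\label{Sec:thm}

\begin{proposition}\label{Prop:lower}
If $m$ crossing changes in $\Sigma\times I$ turn $K$ into a knot $K'$ that is trivial as a virtual knot, then $m\ge\Lambda+kM-O(k)$.
\end{proposition}

\begin{proof}
The homotopy from $K$ to $K'$ carries $\wt K$ to a lift $\wt K'$. By Kuperberg's Theorem there is a tower adapted to $(K',\wt K')$ in which $S_r$ is a sphere. Let $j$ be the last stage with $g\in H_j$, and put $N=N_j$. By Lemma~\ref{Lem:fill}, $j<r$ and $\psi(N)=0$.

\subsubsection*{Step 1: attributing the crossing changes}
Each crossing change determines an element $x\in G$, up to inversion: its lifts are crossing changes between $\gamma\wt K$ and $\gamma x\wt K$, for $\gamma\in G$. Say that it \emph{belongs} to a pair $\{c,d\}$ of distinct components of $L$ if, after possibly inverting $x$, we have $\psi(x)=n_c-n_d$. It belongs to at most one pair. Let $m(c,d)$ be the number of crossing changes belonging to $\{c,d\}$.

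Consider a link as in Lemma~\ref{Lem:sub}. A crossing change of $K$ induces one between the components labelled $c$ and $d$ if and only if it belongs to $\{c,d\}$ and
\begin{equation}\label{Eq:lift}
\gamma_c\,(g^{-n_c}xg^{n_d})\,\gamma_d^{-1}\in N .
\end{equation}
In that case it induces exactly one.

From now on we consider only pairs containing at least one strand, and we put $\lambda(c,d)=0$ when $c$ or $d$ is a copy of a probe. Let $\Gamma\subset G_0$ consist of all $\gamma^{-1}\gamma'$, where $\gamma$ and $\gamma'$ are $i$-positions for the same $i$. This finite set does not depend on $k$ or $M$. Call $\{c,d\}$ \emph{exceptional} if $g^{n_c}\gamma g^{-n_d}\in H_{j+1}$ for some $\gamma\in\Gamma$.

By (F1) no non-zero power of $g$ lies in $H_{j+1}$. So for given $c$ and $\gamma$ there is at most one such $d$, and there are $O(k)$ exceptional pairs.

The element $g\in H_j$ normalises $N$, and so acts on $\wt\Sigma/N$. Translating Lemma~\ref{Lem:sep} by $g^{-n_c}$ gives the following.
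\begin{itemize}
\item[$(*)$] In $(\wt\Sigma/N)\times I$, the knot $g^{-n_c}\wt K'$ is trivial in the group of any link formed by lifts $\gamma_dg^{-n_d}\wt K'$ with $\gamma_d\in\Gamma$ and $\{c,d\}$ not exceptional.
\end{itemize}
Suppose that two strands $c,d$ form a pair that is not exceptional. Take $\gamma_c=1$, and choose $\gamma_d\in\Gamma$ so that all of their clasps lift. The resulting two-component link starts with linking number $\lambda(c,d)$, and by $(*)$ it ends with linking number zero. Thus $m(c,d)\ge\lambda(c,d)$.

Call a pair \emph{bad} if it is exceptional or if $m(c,d)\neq\lambda(c,d)$. Since $\lambda$ is bounded, the number of bad pairs is at most $m-\Lambda+O(k)$. It remains to prove that there are at least $kM$ bad pairs.

Suppose that there are fewer. Choose one of the parallel copies of each component of $L_0$, uniformly and independently. A given pair is chosen with probability at most $1/(kM)$, so some choice contains no bad pair. We identify this choice with $L_0$, and speak again of cords and probes.

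\subsubsection*{Step 2: controlling the relators}
Fix $i\in\cI$. Put the cords, and the probes with index $i$, in their $i$-positions in $(\wt\Sigma/N)\times I$. Let $T$ be the link formed by the cords, and let $\pi=\pi(T)$. Apply the self-crossing changes of Lemma~\ref{Lem:sub}, followed by the lifted homotopy from $K$ to $K'$.

By repeated use of Lemma~\ref{Lem:cc}(1), there is a normal subgroup $R\subset\pi$ such that $\pi/R$ is a common quotient of the groups of the cords at all times. It is normally generated by one relator for each crossing change among the cords, namely a commutator of meridians of the cords involved. No probe ever crosses a cord, so the conjugacy class of each probe in $\pi/R$ is constant. At the end it is trivial, by $(*)$. Hence
\begin{equation}\label{Eq:inR}
\omega_i\in R,\qquad \nu_{i,e}\in R\quad\text{for all }e\in\cE .
\end{equation}

Let $\pi^\flat$ be the largest quotient of $\pi$ in which, for every colour, the meridians of that colour normally generate an elementary abelian $2$-group. It is a product of finitely many abelian normal subgroups, so it is nilpotent by Fitting's theorem. It is generated by finitely many involutions, so it is a finite $2$-group.

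Let $R^\flat$ be the image of $R$. Let $\mathcal A$ be the quotient of the $\mathbb F_2$-vector space $R^\flat/(R^\flat)^2[\pi^\flat,R^\flat]$ by the relators of mixed pairs. Relators involving a single colour vanish in $\pi^\flat$. As there are no bad pairs, $\mathcal A$ is therefore spanned by at most $|\cE|$ relators, each coming from a pair in $\cE$.

We show that the $\nu_{i,e}$ span most of $\mathcal A$. Let $V$ be the $\mathbb F_2$-vector space with basis the $h\chi$ cords. Let $W\subset\bigwedge^2V$ be spanned by
\begin{itemize}
\item the elements $c\wedge d$ for which $\{c,d\}$ is mixed or has a single colour;
\item the $h\chi$ elements $c\wedge l_c$, where $l_c\in V$ is the class of the longitude of $c$ in $T$.
\end{itemize}
Consider the group generated by one involution for each cord, with all commutators central, and with commutator subgroup $\bigwedge^2V/W$. The Wirtinger presentation gives a homomorphism from $\pi$ to this group, sending each meridian to a conjugate of the corresponding generator. Indeed, the only condition on travelling around a cord $c$ is that $c\wedge l_c\in W$.

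This homomorphism factors through $\pi^\flat$ and induces a linear map $\mathcal A\to\bigwedge^2V/W$. For $e=\{c,d\}$ it sends $\nu_{i,e}$ to $c\wedge d$. The $\nu_{i,e}$ thus span a subspace of $\mathcal A$ of dimension at least $|\cE|-h\chi$.

In a finite $2$-group $\pi^\flat$, a normal subgroup $R^\flat$ is normally generated by any subset that spans $R^\flat/(R^\flat)^2[\pi^\flat,R^\flat]$. We conclude:
\begin{itemize}
\item[$(**)$] $R^\flat$ is normally generated by the $\nu_{i,e}$, the relators of mixed pairs, and at most $h\chi$ further relators coming from pairs in $\cE$.
\end{itemize}
Call the pairs that carry these further relators \emph{$i$-special}.

\subsubsection*{Step 3: a contradiction}
Choose one cord of each colour at random. The probability that the choice contains an $i$-special pair for some $i$ is at most $|\cI|h\chi/h^2<1$. Fix a choice that contains none.

Exactly four crossing changes belong to mixed pairs of chosen cords. There is one for each pair $\{c,d\}$ with $c$ of colour $p_o$ or $q_o$ and $d$ of colour $\bar p_o$ or $\bar q_o$. Each gives an element $\eta=g^{-n_c}xg^{n_d}$. Apply Proposition~\ref{Prop:loops} to the tower $S_0,\dots,S_j$, with these four elements and the identity. We obtain an $i$ such that
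\[
\alpha_i\,\eta\,\bar\alpha_i^{-1}\notin N
\]
for all five elements $\eta$. We use the link $T$ of Step 2 for this $i$.

The $i$-positions of $p_o,q_o$ and of $\bar p_o,\bar q_o$ are $\alpha_i$ and $\bar\alpha_i$. By \eqref{Eq:lift}, no mixed pair of chosen cords contributes a relator to $R$.

The case $\eta=1$ shows that the two ribbons lie over different lifts of the base point in $\wt\Sigma/N$. The corresponding lift of $T_1$ is therefore trivial, and its group is free on the meridians. We identify these meridians with the letters of Lemma~\ref{Lem:rep}. The chosen cords form the link obtained from this lift by crossing changes with relators (R1)--(R3) and their barred copies.

Delete the other cords and apply Lemma~\ref{Lem:cc}(1). Then $\rho$ defines a representation of $\pi$ that kills the meridians of the deleted cords and the equators of the clasps between chosen cords. It factors through $\pi^\flat$. It kills every $\nu_{i,e}$, since each is either one of those equators or a commutator with a meridian of a deleted cord. It also kills the relators of mixed and $i$-special pairs, since each of these involves a deleted cord.

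By $(**)$, $\rho$ kills $R$, and so $\rho(\omega_i)=1$ by \eqref{Eq:inR}. However, the colours $p_i,q_i,\bar p_i,\bar q_i$ have $i$-position $1$, so that
\[
\rho(\omega_i)=\rho\bigl([[P_i,Q_i],[\bar P_i,\bar Q_i]]\bigr)\ne1 .
\]
This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Let $m(k,M)\geq\Lambda$ be the number of crossing changes used in Proposition~\ref{Prop:upper}. By Propositions~\ref{Prop:genus}, \ref{Prop:upper}, and \ref{Prop:lower} there is a constant $c_0\ge1$ such that
\[
u_{\min}(K(k,M))-m(k,M)\ \ge\ kM-c_0(k+M^2).
\]
For large $k$ take $M=\lfloor k/(2c_0)\rfloor$, and put $K_k=K(k,M)$ and $m_k=m(k,M)$. The right-hand side is $k^2/(4c_0)-O(k)$, while $k^2\le m_k=O(k^2)$. This gives the required $\delta$.

The diagram of Proposition~\ref{Prop:upper} has genus at most $13$. By the inequality just proved it is not minimal genus, so its genus is $13$. Finally, $u_{\min}(K_k)$ is finite because $K_k$ is null-homotopic in $\Sigma\times I$.
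\end{proof}

\subsection{The total splitting number}\label{Sec:split}

\begin{proof}[Proof of Theorem~\ref{Thm:split}]
Place an additional copy of $T_0$ beneath $L$. Join its components and the copies of the probes into a knot $K$, as in Section~\ref{Sec:con}, but leave the strands as separate components. Call the resulting link $\mathcal L$. For a strand $c$ put $n_c=0$, and read $\gamma g^{-n_c}\wt K$ as $\gamma\cdot c$. Lemma~\ref{Lem:sub} then holds with the same proof.

The proof of Proposition~\ref{Prop:genus}, applied to the additional copy of $T_0$, shows that $K$ alone is irreducible. Thus $\mathcal L$ has supporting genus $12$, and in a representative of that genus a destabilization can only split off a sublink lying in a ball. By Kuperberg's Theorem, every minimal genus diagram can be regarded as a diagram of $\mathcal L\subset\Sigma\times I$.

The additional copy of $T_0$ can be untied at bounded cost. The proof of Proposition~\ref{Prop:upper} then turns $\mathcal L$ into an unlink with $\Lambda+O(k+M^2)$ crossing changes.

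Now suppose that $m$ crossing changes in $\Sigma\times I$ turn $\mathcal L$ into a totally split virtual link $\mathcal L'$. Take a tower adapted to $(\mathcal L',\wt K')$ that cannot be extended, and define $j$ and $N$ as before. We modify Step 1 in the proof of Proposition~\ref{Prop:lower} as follows.

A crossing change between two strands belongs to that pair. Linking numbers give $m(c,d)\ge\lambda(c,d)$ for every such pair, and we call none of them exceptional. A crossing change between $K$ and a strand $d$ lifts to changes between $\gamma\wt K$ and $\gamma x\cdot d$, and it belongs to $\{c,d\}$ if $\psi(x)=n_c$. The criterion \eqref{Eq:lift} is unchanged. We now need $(*)$ only when $c$ is a copy of a probe and each $d$ is a strand.

If $j<r$, call such a pair exceptional when, for some $\gamma\in\Gamma$, the final state of $g^{n_c}\gamma\cdot d$ accompanies $\wt K'$ to stage $j+1$. The accompanying lifts of $d$ form at most one $H_{j+1}$-orbit, so for given $d$ and $\gamma$ there is at most one such $c$. There are again $O(k)$ exceptional pairs, and $(*)$ follows from Lemma~\ref{Lem:sep}.

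If $j=r$, the part of $\mathcal L'$ in $S_r\times I$ is totally split as a virtual link, and admits no destabilization along an essential curve. By Kuperberg's Theorem, all but at most one of its components lie in disjoint balls, each missing the other components. Every lift of $K'$ to the universal cover of $S_r\times I$ is thus split from the lifts of the strands. The induction in Lemma~\ref{Lem:sep} gives $(*)$ with no exceptional pairs.

The count of bad pairs and Steps 2 and 3 now apply without change, so that $m\ge\Lambda+kM-O(k)$. We conclude as in the proof of Theorem~\ref{Thm:main}.
\end{proof}

Our examples are not classical, and we have not addressed the parts of the questions in \cite{BR} that concern classical links or the virtualization of crossings. Nor have we tried to optimise the genus or the constant $\delta$.

\begin{question}
What is the least supporting genus of a virtual knot with $u<u_{\min}$? Is the ratio $u_{\min}/u$ bounded?
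\end{question}

\end{document}
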